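\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbO}{\mathbb O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sa}{\mathsf a}
\newcommand{\pr}{\mathsf p}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

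\title[Twisted traces and index theory]{An index theorem for twisted traces on deformation quantizations of endomorphism bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $\cE$ be a bundle of algebras with fibre $M_N(\C)$ over a manifold $M$, for instance an endomorphism bundle $\End(E)$. A deformation quantization of $\cE$ is an associative $\C[[\hbar]]$-bilinear product
$$a\star c=ac+\hbar B_1(a,c)+\hbar^2B_2(a,c)+\ldots$$
on $A=\Gamma(\cE)[[\hbar]]$, with unit $1$ and bidifferential $B_i$. We put $A_c=\Gamma_c(\cE)[[\hbar]]$ and write $\tilde a$ for $a$ modulo $\hbar$.

An algebraic index theorem computes a trace on the first component of a periodic cyclic cycle $a$ in terms of $\tilde a$. For functions on a symplectic manifold this was done by Fedosov \cite{Fe1} and by Nest and Tsygan \cite{NT}. Aastrup \cite{Aa} considered the quantizations of $\End(E)$ that are locally matrices over the Weyl algebra. He classified them by a characteristic class $\theta$ and proved, in dimension $2n$, the formula
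\begin{equation}\label{aa}
\Tr(a)=(-1)^n\int\hat A\cdot e^\theta\cdot ch(\nabla)(\tilde a).
\end{equation}

The theory has been extended in two directions. In the first, the Poisson structure is arbitrary and there is no group. The index theorem was formulated by Tamarkin and Tsygan \cite{TT}. A version based on endomorphism bundles is due to Dolgushev and Rubtsov \cite{DR}. The formula with the $\hat A$-class was proved by Cattaneo, Felder and Willwacher \cite{CFW}, using the formality theorems for chains \cite{Sh,D2,W}.

In the second direction the manifold is symplectic, a group acts, and the trace is twisted by a group element $g$. The index is then an integral over the fixed points. This is Fedosov's $G$-index theorem \cite{Fe2}. For symplectic orbifolds the traces were classified in \cite{NPPT}, and the index formula conjectured in \cite{FST} was proved by Pflaum, Posthuma and Tang \cite{PPT1,PPT2}; see also \cite{LY}. Symplectic theorems for gerbes, and for the identity conjugacy class of a discrete group, are found in \cite{BGNT2} and \cite{GKN}.

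The fixed point formulas rely on splitting the Weyl algebra into a tangential and a normal factor. A Poisson structure has no such splitting, and to our knowledge neither the twisted traces nor their indices have been determined beyond the symplectic setting. Below we determine both, for all Poisson structures and all bundles of matrix algebras. The result covers all compact groups, and more generally transformations which preserve a connection and have nondegenerate fixed points.

\subsection{Contents of the Paper}
Throughout, a group $G$ acts on $M$ and, by algebra automorphisms, on $\cE$. We assume that it preserves a torsion free connection on $TM$ and a connection $\nabla$ on $\cE$ compatible with the product. For a compact Lie group such connections always exist. We write $\nabla^2=[R,\cdot\,]$ with $R$ traceless. A formal Poisson structure is an element $\pi\in\hbar\Gamma(\wedge^2TM)[[\hbar]]$ with $[\pi,\pi]=0$.

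Section \ref{defq} describes quantizations as flat sections of a bundle of jets. We call such a description a presentation (Definition \ref{pres}). The following theorem combines results of \cite{K,CFT,D1,BGNT1} and is not claimed as new.

\begin{mthm}\label{T1}
Every invariant formal Poisson structure $\pi$ gives an invariant deformation quantization of $\cE$ with a presentation over $\pi$. If $G$ is compact, every invariant quantization has a presentation, and the equivariant equivalence classes of quantizations correspond bijectively to the invariant $\pi$ modulo invariant formal diffeomorphisms.
\end{mthm}

The main new ingredient is a formality theorem for the twisted Hochschild chains of section \ref{cyc}. It is proved in section \ref{form}.

\begin{mthm}\label{T2}
Let $g\in GL(V)$ satisfy $V=\ker(1-g)\oplus\im(1-g)$. There is a morphism of $L_\infty$-modules, over the $g$-invariant formal polyvector fields on $V$, from the $g$-twisted Hochschild chains of formal functions to the formal differential forms on $\ker(1-g)$. It starts with the Hochschild--Kostant--Rosenberg map and takes $B$ to the de Rham differential.
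\end{mthm}

Now fix an invariant quantization $A$ with a presentation over $\pi$, and fix $g\in G$. The exponential map linearizes $g$ near each fixed point, so the fixed set $F$ is a totally geodesic submanifold. \emph{We assume that $1-g$ is invertible on the normal bundle $\nu$ of $F$.} This is automatic if $G$ is compact. Then $TM|_F=TF\oplus\nu$, and the $\wedge^2TF$-component of $\pi|_F$ is a formal Poisson structure $\pi_F$. Put
$$\iota(df\wedge df')=\{f,f'\}_{\pi_F},\qquad \partial=\iota d-d\iota,$$
where $\iota$ acts on all forms as contraction with $\pi_F$.

The quotient of $\cE|_F$ by the elements $ac-g^{-1}(c)a$ is a flat line bundle $\cL$. We denote the quotient map by $\tr_g$. For an equivariant bundle $E$ and $\cE=\End(E)$, the bundle $\cL$ is trivial and $\tr_g(a)=\tr(ga)$.

A twisted trace is a $\C[[\hbar]]$-linear map $\tau:A_c\to\C[[\hbar]]$ with
$$\tau(a\star c)=\tau(g^{-1}(c)\star a).$$
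A Poisson trace is a $\C[[\hbar]]$-linear map $\mu:\Gamma_c(F,\cL)[[\hbar]]\to\C[[\hbar]]$ which vanishes on the image of $\partial$. No smoothness or continuity in the manifold variables is required of either.

\begin{mthm}\label{T3}
(a) The twisted Hochschild complex of $A$, taken in jets along $F$, is quasi-isomorphic to $(\Omega(F,\cL)[[\hbar]],\partial)$. For compact $G$ this is an equivalence of mixed complexes, with $B$ corresponding to $d$.

(b) There is a differential operator $T:A\to\Gamma(F,\cL)[[\hbar]]$, equal to $a\mapsto\tr_g(a|_F)$ modulo $\hbar$, such that $\mu\mapsto\Tr_\mu=\mu\circ T$ is a bijection from Poisson traces to twisted traces.
\end{mthm}

Let $R_F$ and $R_\nu$ be the curvatures of $TF$ and $\nu$. We need the form
$$\hat A_g={\det}^{1/2}\left(\frac{R_F/2}{\sinh(R_F/2)}\right){\det}^{1/2}\left(\frac{1-g}{1-ge^{-R_\nu}}\right),$$
whose constant term is $1$, and the twisted J.L.O. cocycle
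$$ch_g(\nabla)(a_0[a_1|\ldots|a_k])=\int_{\Delta_k}\tr_g\left(a_0e^{-t_0R}\nabla a_1e^{-t_1R}\cdots\nabla a_ke^{-t_kR}\right)\Big|_F .$$
The main result is the following.

\begin{mthm}\label{T4}
Let $a$ be a compactly supported even cycle in the twisted periodic cyclic complex of $A$, regarded as an algebra over $\C$, and let $a_0\in A_c$ be its first component. For every Poisson trace $\mu$,
$$\Tr_\mu(a_0)=\sum_{l\geq0}\frac1{l!}\,\mu\Big(\iota^{\,l}\big[\hat A_g\cdot ch_g(\nabla)(\tilde a)\big]_{2l}\Big),$$
where $[\;]_{2l}$ is the component of degree $2l$.
\end{mthm}

By Theorem \ref{T3} this computes the index for every twisted trace. Theorem \ref{higher} is the corresponding statement in all degrees. For symplectic $\pi$ the right hand side becomes $\int_F\hat A_g\,e^\theta\,ch_g(\nabla)(\tilde a)$, which for $g=1$ is (\ref{aa}) up to normalization. For $g=1$, $\cE=\C$ and arbitrary $\pi$ one obtains the theorem of \cite{TT,CFW}. Corollary \ref{orb} treats Poisson orbifolds.

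One might hope for the same theory for every automorphism with nondegenerate fixed points. Section \ref{counter} shows that this is false. We do not treat gerbes of infinite order, or deformations of an orbifold that do not come from invariant products in the charts.

Section \ref{form} follows the arguments of Shoikhet \cite{Sh} and Willwacher \cite{W}, with a new propagator and with tadpoles. Lemma \ref{log} is Kontsevich's argument with logarithms \cite[\S6.6]{K}, applied with local coefficients. In section \ref{wheel} we find the normal factor of $\hat A_g$ by testing on the Weyl algebra, in the spirit of \cite[\S8]{K}. The globalization in section \ref{glob} follows \cite{CFT,D2,DR}. The use of cycles over $\C$ to remove the dependence on $\hbar$ goes back to Nest and Tsygan and is also found in \cite{Aa}.

\section{Deformation Quantization of Matrix Bundles}\label{defq}

Let $V$ be a complex vector space with coordinates $y^a$, let $\bbO=\C[[y]]$, and let $T(V)$ be the Lie algebra of formal polyvector fields. Kontsevich \cite{K} constructed a $GL(V)$-equivariant $L_\infty$ quasi-isomorphism $\{U_n\}$ from $T(V)$ to the normalized polydifferential Hochschild cochains of $\bbO$. For $n\geq2$ the map $U_n$ vanishes if all its arguments are vector fields, or if one of them is a linear vector field. We normalize $U_1$ so that a vector field goes to its derivation and a bivector to half its bracket.

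A curved algebra is a graded algebra with a derivation $\cD$ of degree $1$ and an element $\beta$ of degree $2$, such that $\cD^2=[\beta,\cdot\,]$ and $\cD\beta=0$. Its shift by an element $r$ of degree $1$ is
$$(\cD+[r,\cdot\,],\ \beta+\cD r+r^2).$$
Let $\cR$ be a commutative differential graded algebra in nonnegative degrees, and let $\gamma\in\cR\otimes T(V)$ be a Maurer--Cartan element. Then $\sum U_n(\gamma,\ldots,\gamma)/n!$ makes $\cR\otimes\bbO$ a curved algebra. All series of this kind below are finite or converge $\hbar$-adically.

The exponential map identifies the jets of functions on $M$ with the bundle $\bbO_M$ of formal functions on the fibres of $TM$. We write $\hat f$ for the Taylor expansion of a function or tensor $f$. In a frame of $TM$, with coframe $\vartheta$ and connection matrix $\Gamma$, the flat connection of the jet bundle is
\begin{equation}\label{groth}
D=d+X,\qquad X=-\vartheta^a\partial_a-\Gamma^a_by^b\partial_a+O(y^2).
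\end{equation}
Radial parallel transport identifies the jets of $\cE$ with $\bbO_M\otimes\cE$. Their flat connection is $D_\cE=D+\nabla+[r_0,\cdot\,]$ with $r_0$ traceless, and
\begin{equation}\label{r0}
r_0=\tfrac12R_{ab}y^a\vartheta^b+O(y^2),\qquad \hat a=a+y^b\nabla_ba+O(y^2).
\end{equation}
The de Rham complex of each of these jet bundles has Fedosov's contraction onto its flat sections \cite{Fe1,D1}. We write $j$ for Taylor expansion, $\pr$ for evaluation of $0$-forms at $y=0$, and $h$ for the homotopy, which lowers the form degree by one. They are local and natural.

For a formal Poisson structure $\pi$, the element $\gamma=X+\hat\pi$ is Maurer--Cartan over the forms of a chart. A change of frame alters $X$ by a linear substitution and a linear vector field. We therefore get a global curved algebra $(\Omega(M,\bbO_M)[[\hbar]],*,\cD,\beta)$, as in \cite{CFT}. After tensoring with $\cE$ its derivation is $\cD+\nabla$ and its curvature is $\beta+R$.

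\begin{definition}\label{pres}
Let $A$ be an invariant quantization and $\pi$ an invariant formal Poisson structure. A presentation of $A$ over $\pi$ consists of an invariant $r=r_0+O(\hbar)$ in $\Omega^1(M,\bbO_M\otimes\cE)[[\hbar]]$ with
\begin{equation}\label{flat}
\beta+R+(\cD+\nabla)r+r*r=0,
\end{equation}
and an equivariant algebra isomorphism $a\mapsto\hat a$ of $A$ onto the flat sections of $\cD+\nabla+[r,\cdot\,]$. The isomorphism is to be given by differential operators and to be Taylor expansion modulo $\hbar$.
\end{definition}

\textit{Proof of Theorem \ref{T1}.} The form $r_0$ solves (\ref{flat}) modulo $\hbar$. If $r$ solves it modulo $\hbar^k$, the leading error is $D_\cE$-closed by the Bianchi identity, and we remove it using $h$. The same recursion identifies the flat sections with $\Gamma(\cE)[[\hbar]]$. Both recursions are natural, which proves the first claim.

Let $\mathfrak g$ be the differential graded Lie algebra of forms with values in the fibrewise polydifferential cochains of $\bbO_M\otimes\cE$. Its differential is $D_\cE$ plus the Hochschild differential. Taylor expansion is a quasi-isomorphism from the polydifferential cochains of $\cE$ to $\mathfrak g$. There is also an $L_\infty$ quasi-isomorphism from the polyvector fields on $M$ to $\mathfrak g$. It is $U$ twisted by $X$, followed by the cotrace map and the shift by $r_0$; see \cite{D1,BGNT1} and \cite[\S2]{DR}. Both maps are equivariant. For compact $G$, averaging shows that they remain quasi-isomorphisms on invariants, so they induce bijections on Maurer--Cartan elements modulo gauge.

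The Maurer--Cartan elements of $\hbar\mathfrak g[[\hbar]]$ are curved algebra structures. Every gauge transformation is the product of a fibrewise linear isomorphism and a shift. Thus a gauge equivalence between the images of $\star$ and $\pi$ gives a presentation. \qed

\section{Twisted Cyclic Homology}\label{cyc}

Let $g$ be an automorphism of a unital algebra $\cB$. On sections it will act by $(ga)(x)=g\cdot a(g^{-1}x)$. The space $C_k(\cB,g)=\cB\otimes\bar\cB^{\otimes k}$ carries the operators
\begin{align*}
b(a_0[a_1|\ldots|a_k])={}&a_0a_1[a_2|\ldots|a_k]+\sum_{i=1}^{k-1}(-1)^ia_0[\ldots|a_ia_{i+1}|\ldots]\\
&+(-1)^kg^{-1}(a_k)a_0[a_1|\ldots|a_{k-1}],\\
B(a_0[a_1|\ldots|a_k])={}&\sum_{i=1}^{k+1}(-1)^{ik}\,1[g^{-1}a_i|\ldots|g^{-1}a_k|a_0|\ldots|a_{i-1}].
\end{align*}
On $g$-invariant chains they form a mixed complex. A periodic cycle is an element of $\prod_kC_k$ killed by $b+B$. For $\cB=A$ we call it compactly supported if its components are sums of tensors with a factor in $A_c$.

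Invariant Hochschild cochains act on $C_\bullet(\cB,g)$ by the usual formulas, except that entries moved from the end to the front are acted on by $g^{-1}$. This action commutes with $B$. In particular an invariant curved algebra structure defines a total differential, again denoted by $b$. In the graded case the entries in brackets are shifted and signs follow the Koszul rule. We need three standard facts.

\begin{lemma}\label{std}
(i) Let $r$ be an invariant element of degree $1$ in a curved algebra, with nilpotent coefficients. Let $I_r$ insert $-r$ any number of times after each entry of a chain. Then $I_r$ is a chain map from the complex of the shifted algebra to that of the original algebra, and it commutes with $B$.

(ii) If $g$ acts on $M_N(\C)$ as conjugation by $\check g$, the map
$$\tr_g(m_0f_0[m_1f_1|\ldots|m_kf_k])=\tr(\check gm_0\cdots m_k)\,f_0[f_1|\ldots|f_k]$$
from $C_\bullet(M_N(\cB),g)$ to $C_\bullet(\cB,g)$ commutes with $b$ and $B$. For an ordinary algebra it is a quasi-isomorphism.

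(iii) Let $V=V_0\oplus V_1$ with $V_0=\ker(1-g)$ and $V_1=\im(1-g)$. For polynomial functions on $V$, and for jets of chains along $V_0$, the map
$$\Phi_0(a_0[a_1|\ldots|a_k])=\frac1{k!}a_0\,da_1\cdots da_k\big|_{V_0}$$
is a quasi-isomorphism to the forms on $V_0$ with zero differential.
\end{lemma}

\textit{Proof.} The shift is the gauge transformation generated by a $0$-cochain, and $I_r$ is the exponential of its action on chains. The sign is fixed by the component of length zero of $bI_r(a)$, which for even $a$ is $\cD a-(ar-ra)$. Part (ii) follows from $\tr(\check g\,g^{-1}(m')m)=\tr(\check gmm')$ and Morita invariance. For (iii), the Koszul resolution of the diagonal gives the Koszul complex of the functions $y^a-y^a\circ g$. These are zero for the coordinates on $V_0$, and the others form a regular sequence defining $V_0$; compare \cite[\S3.2]{PPT1}. \qed

\section{Formality for Twisted Chains}\label{form}

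Let $V=V_0\oplus V_1$ be as in Lemma \ref{std}, and let $\Pi$ be the projection onto $V_0$. We regard polyvector fields as functions of $y^a$ and of odd variables $\eta_a$. An invariant polyvector field has no terms of degree one in the variables belonging to $V_1$. Hence setting these variables to zero is a Lie algebra map $T(V)^g\to T(V_0)$, written $\gamma\mapsto\gamma_0$. It lets $T(V)^g$ act on forms on $V_0$ by Lie derivatives $L_{\gamma_0}$. For a bivector this action is $\partial$. We denote the differential of these forms by $d_y$.

Until the last step of the proof we assume that $g$ has no positive eigenvalue on $V_1$.

\subsection{The Propagator}
Write $g|_{V_1}=e^{2\pi i\sa}$, where the eigenvalues $\alpha$ of $\sa$ satisfy $0<\operatorname{Re}\alpha<1$. Define an $\End(V)$-valued meromorphic form on $\C$ by
$$\kappa(t)=\frac{\cot\pi t}{2i}\,dt\ \text{ on }V_0,\qquad \kappa(t)=\frac{e^{2\pi i\sa t}}{e^{2\pi it}-1}\,dt\ \text{ on }V_1.$$
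Then $\kappa(t+1)=g\kappa(t)$, and $\kappa(t)-dt/2\pi it$ is holomorphic at $0$. For $z,w$ in the closed upper half plane $\bar\bbH$ put
\begin{align*}
\omega(z,w)&=\tfrac12\big(\kappa(w-z)-\kappa(\bar w-\bar z)-\kappa(w-\bar z)+\kappa(\bar w-z)\big),\\
\omega(z,z)&=\tfrac12\big(\kappa(\bar z-z)-\kappa(z-\bar z)\big).
\end{align*}
We write $\varphi_z=\operatorname{Re}z$. These forms are closed, and the following properties are read off from the formulas.

\begin{enumerate}
\item[(P1)] $\omega(z,w+1)=g\,\omega(z,w)$ and $\omega(z+1,w)=\omega(z,w)g^{-1}$. Also $\omega(z,w)=0$ when $z$ is restricted to $\R$.
\item[(P2)] Near the diagonal, $\omega(z,w)$ is Kontsevich's form $\frac1{2\pi}d\arg\frac{w-z}{w-\bar z}$ plus a smooth form. The smooth form restricts to $\omega(z,z)$ on the diagonal, and this restricts to zero on $\R$.
\item[(P3)] If only $z$ tends to $i\infty$, then $\omega(z,w)\to\Pi\,(d\varphi_w-d\varphi_z)$ and $\omega(z,z)\to0$. If only $w$ does, then $\omega(z,w)\to0$. If both do, with $t=w-z$ fixed, the limit is
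$$\tfrac12(\kappa(t)-\kappa(\bar t))+\tfrac14\Pi\,(dt+d\bar t).$$
\end{enumerate}
On $V_0$ the form $\omega(z,z)$ vanishes, and $\omega(z,w)$ is Shoikhet's propagator in the coordinate $Z=e^{2\pi iz}$.

Let $C_{n,k}$ be the space of $n$ distinct points $z_i\in\bbH/\Z$ and boundary points $0=x_0<x_1<\ldots<x_k<1$. We call all these points vertices and write $z_v$ for the position of a vertex $v$. The coordinate $Z$ identifies $C_{n,k}$ with the configuration space of the punctured disk used in \cite{Sh,W}. Let $\bar C_{n,k}$ be its usual compactification, a manifold with corners. In a chart, let $\rho_l$ denote the defining functions of the faces where points tend to $i\infty$.

\begin{lemma}\label{reg}
Locally on $\bar C_{n,k}$, each entry of $\omega(z_i,z_v)$ is a finite sum of a smooth form and of forms
$$(\rho^I)^e(\log\rho^I)^m\,(\psi_0+\psi_1\,d\log\rho^I).$$
Here $\rho^I$ is a nonconstant monomial, $e$ is $\alpha$ or $1-\alpha$ for an eigenvalue $\alpha$ of $\sa$, and $\psi_0,\psi_1$ are smooth. The smooth terms depend holomorphically on the eigenvalues.
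\end{lemma}

\textit{Proof.} On $V_0$ the form is smooth. On $V_1$ each of its terms is a multiple of $q^\sa(q-1)^{-1}d\log q$, where $q$ is one of
$$Z_v/Z_i,\qquad \bar Z_i/\bar Z_v,\qquad Z_v\bar Z_i,\qquad 1/(\bar Z_vZ_i).$$
In a chart, $q$ or $q^{-1}$ is a monomial in the $\rho_l$ times a smooth nonvanishing function. A nonconstant monomial gives terms of the displayed kind, by the Jordan decomposition of $\sa$. Otherwise the only singularity is at $q=1$. There the poles combine in pairs to angle forms, which are smooth on $\bar C_{n,k}$, or cancel if $v=i$. \qed

\medskip
We change the smooth structure by taking $\rho_l^{1/K}$ as defining functions, with $K$ large. All our forms are then of class $C^1$ on $\bar C_{n,k}$. So their integrals converge absolutely and Stokes' theorem applies.

\subsection{Two Vanishing Lemmas}
For a $1$-form $\theta$ on a complex manifold, let $\theta^\flat$ be obtained by reversing the sign of its $(0,1)$-part. In complex dimension $m$, a product of $2m$ such forms changes by $(-1)^m$ when every factor $\theta$ is replaced by $\theta^\flat$.

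\begin{lemma}\label{log}
Let $Y$ be the space of $\ell\geq2$ distinct points in $\C/\Z$ modulo translations. Let each of $\theta_1,\ldots,\theta_{2\ell-2}$ be of the form $\kappa(t)-\kappa(\bar t)$ or $dt+d\bar t$, with $t$ the difference of two of the points. If $c$ is a multilinear function of their values which is invariant under monodromy, then
$$\int_Yc(\theta_1,\ldots,\theta_{2\ell-2})=0.$$
\end{lemma}

\textit{Proof.} We may replace every $\theta_e$ by $\theta_e^\flat$. Then $\theta^\flat_e=dG_e$, where $G_e$ has the same monodromy as $\theta_e$. For the scalar forms, and on $V_0$, the function $G_e$ is a combination of $\log|q|$ and $\log|1-q|$ with $q=e^{2\pi it}$. On $V_1$ the form $\kappa(t)+\kappa(\bar t)$ has no periods around the integers. Since $1-g$ is invertible there, it has a primitive with $G(t+1)=gG(t)$.

Let $\zeta$ be a local coordinate at $q=0$, $1$ or $\infty$. Then $G_e=O(\log|\zeta|)$. In $dG_e$ the coefficient of $d\log|\zeta|$ is bounded, and that of $d\arg\zeta$ is $O(|\zeta|^\delta)$ for some $\delta>0$.

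Now $Y=M_{0,\ell+2}$. The boundary of $\bar M_{0,\ell+2}$ is a divisor with normal crossings, and each $q$ extends to a map to the projective line. In adapted coordinates $\rho_le^{i\vartheta_l}$, each $\zeta$ is a monomial times a unit. So in the frame $d\log\rho_l,\,d\vartheta_l$ the form $dG_e$ has bounded coefficients, and the coefficient of $d\vartheta_l$ is $O(\rho_l^\delta)$.

Choose cutoff functions $\chi_\epsilon=\prod_s\chi(|s|/\epsilon)$, where $s$ runs through defining sections of the boundary components and $\chi$ is $0$ near $0$ and $1$ on $[1,\infty)$. The same bounds hold for $d\chi_\epsilon$, uniformly in $\epsilon$. By Stokes' theorem our integral is, up to sign, the limit of
$$\int_Yd\chi_\epsilon\wedge c(G_1,dG_2,\ldots,dG_{2\ell-2}).$$
A term of top degree contains every $d\vartheta_l$. Its coefficient in the logarithmic frame is thus bounded by $\prod_l\rho_l^\delta$ times a logarithm, which is integrable. The integrand tends to zero pointwise, so the limit is zero. \qed

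\begin{lemma}\label{two}
Fix $v\in\bbH$ and $w\in\bar\bbH$, possibly equal. Integrating over $z\in\bbH/\Z$, we have
$$\int\omega(z,w)\wedge\omega(v,z)=0,\qquad\int\omega(z,w)\,\Pi\wedge d\varphi_z=0.$$
\end{lemma}

\textit{Proof.} Apply $\flat$ in the variable $z$. The form $\omega(v,z)^\flat$ is closed, has no periods around $v+\Z$, and restricts to zero on $\R$. It is therefore $dG$ for a function $G$ vanishing on $\R$, and then $G(z+1)=gG(z)$. Likewise $d\varphi_z^\flat=dG$ with $G=i\operatorname{Im}z$.

Both integrands thus become $\pm d(\omega(z,w)^\flat G)$. The real line contributes nothing, since $G=0$ there. Near $w$ the form $\omega(z,w)^\flat$ is a multiple of $d\log|z-w|$ plus a smooth form, so circles of radius $\epsilon$ around $v$ and $w$ contribute $O(\epsilon\log\epsilon)$. At $i\infty$ the function $G$ grows at most linearly, while the $d\varphi_z$-component of $\omega(z,w)^\flat$ decays exponentially. \qed

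\subsection{The Morphism}
Take a copy $y_v$ of the coordinates for each vertex, and a copy $\eta_i$ for each interior vertex. Put
$$P=\sum_{i=1}^n\sum_v\omega(z_i,z_v)^b_a\frac{\partial}{\partial\eta_{i,a}}\frac{\partial}{\partial y^b_v},\qquad
Q=\sum_vd\varphi_v\,dy^a\,\Pi^b_a\frac{\partial}{\partial y_v^b}.$$
We call the terms of $P$ edges, those with $v=i$ tadpoles, and the terms of $Q$ central edges. For $\gamma_i\in T(V)^g$ define
\begin{multline}\label{Phi}
\Phi_n(\gamma_1,\ldots,\gamma_n;a_0[a_1|\ldots|a_k])\\
=\pm\int_{C_{n,k}}e^{P+Q}(\gamma_1\otimes\ldots\otimes\gamma_n\otimes a_0\otimes\ldots\otimes a_k)\Big|_{\eta=0,\ y_v=y\in V_0}.
\end{multline}
Signs follow the Koszul rule, the integration over $x_j$ being an odd operation paired with the shift of $a_j$. The conventions for orientations and for $\partial/\partial\eta$ are those for which $g=1$ gives Shoikhet's morphism \cite{Sh,W}. For $n=0$ we get the map $\Phi_0$ of Lemma \ref{std}.

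Since we evaluate on $V_0$, (P1) gives the following rule:
\begin{equation}\label{rule}
\text{moving a vertex by $+1$ amounts to applying $g^{-1}$ to its label.}
\end{equation}
In particular the integrand is single valued in the $z_i$. It has no component of top degree if some $a_j$ with $j\geq1$ is $1$, so $\Phi_n$ is defined on normalized chains.

The precise form of Theorem \ref{T2} is the following.

\begin{thm}\label{local}
For every $g$ with $V=V_0\oplus V_1$ there are maps $\Phi_n$, given by (\ref{Phi}) if $g$ has no positive eigenvalue on $V_1$, such that:

(i) They form a morphism of $L_\infty$-modules over $T(V)^g$, which acts on chains through $U$. In particular, for a Maurer--Cartan element $\gamma\in\cR\otimes T(V)^g$, the map $\Phi^\gamma=\sum\frac1{n!}\Phi_n(\gamma,\ldots,\gamma;\cdot\,)$ takes the total differential $b$ to $d_\cR+L_{\gamma_0}$.

(ii) They take $B$ to $d_y$.

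(iii) They are equivariant under the centralizer of $g$, and they vanish if some $\gamma_i$ is a linear vector field.
\end{thm}

\textit{Proof.} (i) Apply Stokes' theorem to the closed form under the integral sign. There are three kinds of faces.

Suppose a cluster of vertices collapses to a point of $\R$. By (P1) and (P2), edges leaving the cluster and tadpoles in it vanish, and the other edges inside it become Kontsevich's forms. Incoming and central edges depend only on the limit point. The cluster therefore contributes a component of $U$, or the commutative product, applied to its boundary labels. If it contains $x_0$ and vertices near $1$, we move the latter by $-1$, and by (\ref{rule}) their labels are acted on by $g^{-1}$. These faces give the twisted differential and the twisted action of cochains.

Suppose $\ell\geq2$ interior vertices collide at $z\in\bbH$. By (P2) an edge between two of them becomes $\frac1{2\pi}d\arg(z_j-z_i)+\omega(z,z)$. So $P+Q$ is the sum of two operators: the one built from the planar angle forms, and the operator $P+Q$ of the merged configuration, tadpoles included. The fibre integral of the exponential of the first is the one in \cite[\S\S6.4, 6.6]{K}. It is zero for $\ell\geq3$ and is the Schouten bracket for $\ell=2$.

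Suppose $\ell$ interior vertices tend to $i\infty$. By (P3) the cluster has no tadpoles and receives no edges from other vertices. The edges leaving it and the central edges only involve $V_0$. If $\ell\geq2$, choose a vertex $i_0$ of the cluster, write $d\varphi_i=d\varphi_{i_0}+d(\varphi_i-\varphi_{i_0})$, and integrate over $\varphi_{i_0}$. What remains of the fibre integral is a sum of integrals as in Lemma \ref{log}. The function $c$ is invariant because the $\gamma_i$ are invariant and all legs leaving the cluster lie in $V_0$. So the face contributes zero.

If $\ell=1$, the terms of $P+Q$ involving the vertex $i$ are
$$\sum_{v\neq i}(d\varphi_v-d\varphi_i)\,\Pi^b_a\frac{\partial}{\partial\eta_{i,a}}\frac{\partial}{\partial y_v^b}+d\varphi_i\,dy^a\,\Pi^b_a\frac{\partial}{\partial y^b_i}.$$
Only $(\gamma_i)_0$ enters, and the expression is that of the untwisted case on $V_0$. The terms with $d\varphi_v$ replace $dy^a$ by $dy^a+\partial/\partial\eta_{i,a}$ in $Q$, which is contraction with $(\gamma_i)_0$. Taking the coefficient of $d\varphi_i$ turns the contraction into its commutator with $d_y$. The face thus gives $L_{(\gamma_i)_0}\Phi_{n-1}$.

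These are the three groups of terms in the identity for a morphism of modules. The faces and their orientations do not depend on $g$, so the terms occur with the same signs as in \cite{Sh}.

(ii) In $\Phi_n(\ldots;Ba)$ the vertex at $0$ carries $1$ and receives no edges. By (\ref{rule}) we may replace each label $g^{-1}a_j$ by $a_j$, moving its vertex by $+1$. The $k+1$ domains of integration then fit together, with the orientations given by the signs in $B$, to
$$\{0<x_0<1,\quad x_0<x_1<\ldots<x_k<x_0+1\}.$$
Translate all vertices by $-x_0$. This does not change $P$, and it adds $dx_0\,d_y$ to $Q$. Integration over $x_0$ gives $d_y\Phi_n(\ldots;a)$.

(iii) Equivariance is clear from (\ref{Phi}). A vertex labelled by a linear vector field has one outgoing edge and at most one incoming edge. If there is no incoming edge, or if it is a tadpole, only one form depends on the position of the vertex and the integral is zero. Otherwise we integrate over this position first. The vector field is a matrix commuting with $g$, hence with $\omega$, and Lemma \ref{two} gives zero.

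It remains to allow positive eigenvalues on $V_1$. Let $g_\epsilon$ be $g$ multiplied by $|\lambda|^{i\epsilon}$ on the generalized eigenspace of each eigenvalue $\lambda$. Every tensor fixed by $g$ is fixed by $g_\epsilon$. For small $\epsilon>0$ the above applies to $g_\epsilon$, with the same $V_0$. It is enough to show that the integrals converge as $\epsilon\to0$, for then (i)--(iii) pass to the limit.

In the limit, each of $\alpha$ and $1-\alpha$ either has positive real part or lies on the negative imaginary axis. Indeed $\alpha\to\log\lambda/2\pi i$ for $\lambda>1$, and $1-\alpha\to-\log\lambda/2\pi i$ for $0<\lambda<1$. Hence no nonempty sum of these numbers tends to zero.

Use a partition of unity and Lemma \ref{reg}. In the variable $\rho=\rho_l$, each term has a factor $\rho^e(\log\rho)^md\rho$ or $\rho^e(\log\rho)^md\rho/\rho$ with $\operatorname{Re}e\geq0$. The first is uniformly integrable. In the second, $e$ is a nonempty sum as above. The factor is then the differential of $\rho^e$ times a polynomial in $\log\rho$, whose coefficients are polynomials in $1/e$. For $\epsilon>0$ we integrate by parts, without boundary term, and obtain factors of the first kind. Dominated convergence finishes the proof. \qed

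\section{The Characteristic Class}\label{wheel}

Let $X$ be an invariant formal vector field with odd nilpotent coefficients in $\cR$. The matrix
$$\Theta^a_b=-\partial_bX^a\big|_{V_0}$$
commutes with $g$. Let $\Xi_0$ and $\Xi_1$ be the blocks of $\Xi=d_y\Theta$ on $V_0$ and $V_1$.

\begin{proposition}\label{wheels}
We have $\Phi^X=\exp(\tr f_0(\Xi_0)+\tr f(g,\Xi_1))\cdot\Phi_0$, where
$$f_0(t)=\frac12\log\frac{t/2}{\sinh(t/2)},\qquad f(\lambda,t)=\frac12\log\frac{(1-\lambda)e^{-t/2}}{1-\lambda e^{-t}}.$$
\end{proposition}

\textit{Proof.} By the limit just used we may assume that $g$ has no positive eigenvalue on $V_1$.

Every interior vertex has one outgoing edge. Suppose such a vertex receives no edge from $P$. Along $V_0$ the field $X$ takes values in $V_0$, so the term vanishes, either for degree reasons or by the second formula of Lemma \ref{two}. In the remaining terms the edges define a permutation of the interior vertices. Counting degrees, every vertex other than $x_0$ receives one central edge. The integral is therefore a product of $\Phi_0$ and one factor for each cycle of the permutation, and the sum is an exponential.

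On $V_0$ the cycles are the untwisted wheels. Their sum is $\tr f_0(\Xi_0)$ by \cite{VdB} and \cite[\S3]{CFW}. On $V_1$ the matrices $\omega$ commute with $\Xi_1$ and are holomorphic functions of $g$. The sum is thus $\tr f(g,\Xi_1)$ for a universal series $f(\lambda,t)=\sum_{n\geq1}c_n(\lambda)t^n$, with $c_n$ holomorphic on $\C\setminus[0,\infty)$.

The reflection $z\mapsto-\bar z$ takes the propagator for $\lambda$ to minus the propagator for $\lambda^{-1}$. It also reverses the $n$ forms $d\varphi_i$ of a cycle, and it changes the orientation by $(-1)^n$. Hence
\begin{equation}\label{refl}
f(\lambda,t)=f(\lambda^{-1},-t).
\end{equation}

To find $f$, take $V_1=\C^2$ with coordinates $p,q$, with $g=\diag(\lambda,\lambda^{-1})$ and the constant bivector $\pi$ given by $\{p,q\}=1$. We work with polynomials, so all series are finite. The quantized algebra is $\C[V_0]\otimes W$, where $W$ is the Weyl algebra.

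Filter its twisted complex by the degree in $p,q$. Lemma \ref{std}(iii) shows that the inclusion of $C_\bullet(\C[V_0])$ is a quasi-isomorphism. In particular $W$ has a unique twisted trace $\tau$ with $\tau(1)=1$. The chain maps $\Phi^\pi$ and
$$\Phi'(f_0w_0[\ldots|f_kw_k])=\tau(w_0*\cdots*w_k)\,\Phi_0(f_0[\ldots|f_k])$$
agree on $C_\bullet(\C[V_0])$. Their target has zero differential, so they agree on all cycles.

Let $\phi=\sum\theta_iy^i$, with odd parameters $\theta_i$ and $y^i$ the coordinates on $V_0$. Put $H=pq$, $r=\phi H$ and
$$X=[r,\cdot\,]=\phi\,(q\partial_q-p\partial_p).$$
Then $\Xi_0=0$ and $\Xi_1=\diag(t,-t)$ with $t=d_y\phi$. Adjoin a parameter $\sigma$ and its differential to $\cR$. For one choice of sign,
$$\gamma=\pi+\sigma X\pm d\sigma\,r$$
is Maurer--Cartan, and $\gamma_0=0$.

The corresponding curved algebra is the shift of the Weyl product by $\sigma r$. Indeed, terms of $U$ with two factors $X$ or $r$ contain $\phi^2=0$. Terms with $X$ and copies of $\pi$ vanish because $X$ is linear in $p,q$. Terms with $r$ and copies of $\pi$ have double edges.

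Shifting further by $(1-\sigma)r$ gives curvature zero, and then $1$ is a cycle. By Lemma \ref{std}(i) and Theorem \ref{local}, the element $\Phi^\gamma(I_{(1-\sigma)r}1)$ is $d_\cR$-closed. Its values at $\sigma=1$ and $\sigma=0$ are thus equal:
$$\Phi^{\pi+X}(1)=\Phi^\pi(I_r1)=\Phi'(I_r1)=\tau(e_*^{-tH}).$$
Each copy of $\pi$ lowers the degree in $p,q$ by two, while $X$ preserves it. So the left hand side is $\Phi^X(1)$, which is $e^{2f(\lambda,t)}$ by (\ref{refl}).

Finally $p*q=H+\frac12$, $q*p=H-\frac12$ and $q*H=(H-1)*q$. Since $g^{-1}(q)=\lambda^{-1}q$, moving $q$ around the trace gives, for every polynomial $u$,
$$\lambda\,\tau\big((H+\tfrac12)u(H)\big)=\tau\big((H-\tfrac12)u(H-1)\big),$$
all products being Weyl products. Together with $\tau(1)=1$, this says that
$$\tau(u(H))-\lambda\,\tau(u(H+1))=(1-\lambda)u(\tfrac12)$$
for every $u$. Taking $u(x)=e^{-tx}$ gives
$$\tau(e_*^{-tH})=\frac{(1-\lambda)e^{-t/2}}{1-\lambda e^{-t}}.$$
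Since $\dim V_0$ is arbitrary, this determines all coefficients of $f$. \qed

\section{The Global Character Map}\label{glob}

We return to $A$, its presentation and the element $g$. Along $F$ the action of $g$ on $TM$ and on $\cE$ is parallel. We can thus choose local frames over $F$ in which $g$ is constant and acts on $\cE$ as conjugation by a constant matrix $\check g$, commuting with the traceless connection form $\Gamma_\cE$. The functional $\tr(\check g\,\cdot)$ is a flat trivialization of $\cL$.

In such frames $\gamma=(X+\hat\pi)|_F$ is an invariant Maurer--Cartan element. Since $F$ is totally geodesic, $\gamma_0$ is the corresponding element for $(F,\pi_F)$. In particular $\pi_F$ is Poisson.

Let $\hat\Omega$ be the bundle of formal differential forms on the fibres of $TF$, and put
$$\cK=\Omega(F,\hat\Omega\otimes\cL)[[\hbar]].$$
We give $\cK$ the degree in $dy$ minus the form degree on $F$. It carries the operators $D$ and $d_y$, and the fibrewise operators $\iota$ and $\partial$ defined by $\hat\pi_F$. Define
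\begin{equation}\label{Psi}
\Psi(a_0[a_1|\ldots|a_k])=\Phi^\gamma\,\tr_g\,I_r\big(\hat a_0[\hat a_1|\ldots|\hat a_k]\big|_F\big),
\end{equation}
where the chains on the right are multilinear over $\Omega(F)[[\hbar]]$.

\begin{proposition}\label{chain}
Formula (\ref{Psi}) defines a local map $\Psi:C_\bullet(A,g)\to\cK$ of degree zero, with $\Psi b=(D+\partial)\Psi$ and $\Psi B=d_y\Psi$.
\end{proposition}

\textit{Proof.} By (\ref{flat}), the flat algebra of the presentation is locally the shift by $\Gamma_\cE+r$ of the matrices over the scalar curved algebra. So Lemma \ref{std} and Theorem \ref{local} give both identities for $\Phi^\gamma\tr_gI_{\Gamma_\cE+r}$. The entries of $\Gamma_\cE$ are scalars, so its insertions become degenerate chains under $\tr_g$. We are left with (\ref{Psi}), which does not depend on the frame of $\cE$. By Theorem \ref{local}(iii) it does not depend on the frame of $TM$. \qed

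\medskip
Let $(j,\pr,h)$ be Fedosov's contraction of $(\cK,D)$ onto $\Omega(F,\cL)[[\hbar]]$. For $u=0,1$ put $\delta_u=\partial+ud_y$. This operator preserves the form degree on $F$, so $\delta_uh$ is nilpotent. Moreover $\delta_uj=j(\partial+ud)$ and $hj=0$. By the homological perturbation lemma,
$$\pr_u=\pr\sum_{l\geq0}(-\delta_uh)^l$$
is a homotopy inverse of
$$j:(\Omega(F,\cL)[[\hbar]],\partial+ud)\to(\cK,D+\delta_u).$$
All maps and homotopies are local. Put
$$S_u=\pr_u\Psi,\qquad\text{so that}\qquad S_u(b+uB)=(\partial+ud)S_u.$$
The map $S_0$ has degree zero, and $S_1-S_0$ is a sum of terms of degrees $2,4,\ldots$. We let $T$ be the restriction of $S_0$ to $C_0=A$. Modulo $\hbar$,
\begin{equation}\label{S0}
S_0(a_0[a_1|\ldots|a_k])=\frac1{k!}\tr_g(a_0\nabla a_1\cdots\nabla a_k)\big|_F.
\end{equation}

Let $\res:\cK\to\Omega(F,\cL)[[\hbar]]$ be the substitution $y^a\mapsto0$, $dy^a\mapsto\vartheta^a$. Using (\ref{groth}) and the vanishing of the torsion, one checks on $y^a$ and $dy^a$ that
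\begin{equation}\label{res}
\res\circ(D+d_y)=d\circ\res,\qquad\res\circ j=1.
\end{equation}

\begin{lemma}\label{zero}
Modulo $\hbar$ we have
$$\res\Psi(a)=e^{-\tr R_\nu/4}\,\hat A_g\cdot ch_g(\nabla)(\tilde a).$$
\end{lemma}

\textit{Proof.} Modulo $\hbar$ we have $\gamma=X$ and $r=r_0$, so Proposition \ref{wheels} applies. Differentiating the equation $D^2=0$ in $y$ gives $D\Theta+\Theta\wedge\Theta=0$. By (\ref{groth}), $\res\Theta=\Gamma$. Hence by (\ref{res})
$$\res\Xi=d\Gamma-\res D\Theta=d\Gamma+\Gamma\wedge\Gamma.$$
This is the curvature of $TM|_F$, so the exponential factor becomes $e^{-\tr R_\nu/4}\hat A_g$.

By (\ref{r0}), $\res d_y\hat a=\nabla a$ and $\res d_yr_0=R$. Therefore $\res\Phi_0\tr_gI_{r_0}$ sends $\hat a_0[\hat a_1|\ldots|\hat a_k]$ to
$$\sum_{n_0,\ldots,n_k\geq0}\frac{\tr_g\big(a_0(-R)^{n_0}\nabla a_1(-R)^{n_1}\cdots\nabla a_k(-R)^{n_k}\big)}{(k+n_0+\ldots+n_k)!}.$$
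This is the expansion of the integral defining $ch_g(\nabla)$. \qed

\section{Twisted Traces and Index Theory}

\subsection{The Traces}\mbox{}

\textit{Proof of Theorem \ref{T3}.} (a) Here a $k$-chain means a power series in $\hbar$ whose coefficients are jets along $F\subset M^{k+1}$ of sections of $\cE^{\boxtimes(k+1)}$, taken modulo degenerate chains. The map $S_0$ is defined on these because it is polydifferential.

Both complexes are complete and torsion free over $\C[[\hbar]]$, so we may work modulo $\hbar$. They are then sections of complexes of fine sheaves on $F$, and the question is local. Choose a constant matrix $m$ with $\tr(\check gm)=1$. By Lemma \ref{std}(ii) the chains $mf_0[f_1|\ldots|f_k]$ with scalar $f_i$ form a quasi-isomorphic subcomplex. On it (\ref{S0}) is the quasi-isomorphism of Lemma \ref{std}(iii). So $S_0$ is a quasi-isomorphism, and hence so is $\Psi$.

If $G$ is compact, the closure of the group generated by $g$ acts trivially on $\cK$, and by averaging we may pass to invariant chains. Then $\Psi$ and $j$ are quasi-isomorphisms of mixed complexes.

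(b) Since $Tb=\partial S_0$, every Poisson trace gives a twisted trace. The map $T$ sends $A_c$ onto $\Gamma_c(F,\cL)[[\hbar]]$, because it does so modulo $\hbar$. It remains to show that a twisted trace $\tau$ vanishes on every $a\in A_c$ with $Ta=\partial\alpha$ for a compactly supported $1$-form $\alpha$.

First work modulo $\hbar$. We claim that every compactly supported pair $(a,\alpha)$ with $\tr_g(a|_F)=0$ has the form $(bc,S_0c)$ for a $1$-chain $c$ with compactly supported entries.

Let $f$ run through the functions vanishing on $F$. The functions $f-g^{-1}f$ locally generate the ideal of $F$, because $1-g$ is invertible on $\nu$. So the chains $a'[f]$ produce all pairs $(a,0)$ with $a|_F=0$. Allowing arbitrary functions $f$, we then get all pairs $(0,\alpha)$. Finally, the kernel of $\tr_g$ is the image of the bundle map $a'\otimes a''\mapsto a'a''-g^{-1}(a'')a'$ over $F$, which has constant rank. The claim follows.

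Now let $Ta=\partial\alpha$. As $\partial=O(\hbar)$, the claim gives $c$ with
$$a-bc=\hbar a',\qquad\alpha-S_0c=\hbar\alpha'.$$
Then $Ta'=\partial\alpha'$ and $\tau(a)=\hbar\tau(a')$. Repeating this shows that $\tau(a)$ is divisible by every power of $\hbar$. \qed

\subsection{The Index Theorem}

\begin{thm}\label{higher}
Let $a$ be a twisted periodic cycle of $A$, regarded as an algebra over $\C$. Then
$$S_1(a)=e^{\iota}\big(\hat A_g\cdot ch_g(\nabla)(\tilde a)\big)$$
in the homology of $(\Omega(F,\cL)[[\hbar]],\partial+d)$. If $a$ is compactly supported, this holds with compact supports.
\end{thm}

\textit{Proof.} We repeat the construction of $\Psi$ with $V$ replaced by $V\oplus\C$, treating $\hbar$ as an additional fixed coordinate. The element $\gamma$ has no component along $\partial_\hbar$, so it defines the same curved algebra as before. Only central edges differentiate in $\hbar$, and at most one of them does so in each term. The series therefore still converge.

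We obtain a map $\Psi'$ on chains over $\C$, with values in $\cK\oplus d\hbar\,\cK$, which reduces to $\Psi$ when $d\hbar=0$. It takes $b+B$ to
$$D+[\iota,d']+d'=e^{\iota}(D+d')e^{-\iota},\qquad d'=d_y+d\hbar\,\partial_\hbar.$$
The equality holds because $\hat\pi_F$ is flat and Poisson. By (\ref{res}) the form
$$\res e^{-\iota}\Psi'(a)=\chi+d\hbar\,\chi_1$$
is closed under $d+d\hbar\,\partial_\hbar$. Thus $\partial_\hbar\chi=d\chi_1$, and $\chi$ is cohomologous to its value at $\hbar=0$. That value is given by Lemma \ref{zero}. The form $\tr R_\nu$ is exact, since $\nu$ is a real bundle. So $\chi$ is cohomologous to $\hat A_g\cdot ch_g(\nabla)(\tilde a)$.

On the other hand $\Psi(a)$ is homologous to $jS_1(a)$, and $\res e^{-\iota}j=e^{-\iota}$. So $\chi$ is also cohomologous to $e^{-\iota}S_1(a)$. Applying $e^\iota$ gives the formula. Every step preserves supports. \qed

\medskip
\textit{Proof of Theorem \ref{T4}.} Take the component of degree zero in Theorem \ref{higher}. On the left it is $Ta_0$. The component of degree zero of a $(\partial+d)$-boundary lies in the image of $\partial$, and so is killed by $\mu$. \qed

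\subsection{Special Cases}
Suppose the leading term of $\pi$ is nondegenerate. Let $\theta=\pi^{-1}$, normalized so that $\theta=dx\wedge d\xi/c$ when $\{x,\xi\}=c$. For $\cE=\C$ its class is the characteristic class of the quantization \cite{BDW}. On a component of $F$ of dimension $2m$ with a flat trivialization of $\cL$, the functional $\mu(f)=\int f\theta^m/m!$ is a Poisson trace up to a power of $\hbar$. For a $2l$-form $\alpha$ we have
$$\frac{\iota^{\,l}\alpha}{l!}\,\frac{\theta^m}{m!}=\alpha\wedge\frac{\theta^{m-l}}{(m-l)!}.$$
Theorem \ref{T4} therefore becomes
$$\Tr_\mu(a_0)=\int_F\hat A_g\cdot e^\theta\cdot ch_g(\nabla)(\tilde a).$$

In general, the Chern character of a $g$-invariant idempotent is a twisted cycle. So Theorem \ref{T4} computes $\Tr_\mu(e-e')$ for invariant idempotents with $e-e'\in A_c$. Matrices over $A$ are covered by replacing $\cE$ with $\End(W)\otimes\cE$, for a finite dimensional $G$-module $W$.

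\begin{corollary}\label{orb}
Let $\cE$ be a bundle of matrix algebras over an orbifold. Let $A$ be its algebra of sections, with a deformation quantization given by compatible invariant products in the charts. Then $A$ has a presentation over a formal Poisson structure on the orbifold. Every Poisson trace $\mu$ on the inertia orbifold defines a trace $\Tr_\mu$ on $A_c$, and Theorems \ref{T4} and \ref{higher} hold for the ordinary periodic cycles of $A$, with the inertia orbifold in place of $F$.
\end{corollary}

\textit{Proof.} The proof of Theorem \ref{T1} applies, with finite averages and partitions of unity in place of the average over $G$. The inertia orbifold has charts $U^g$, where $U$ is a chart and $g$ belongs to its group. Sections of $\cE$ are $g$-invariant on $U$, and on them the twisted $b$ and $B$ are the ordinary ones. All maps and homotopies in section \ref{glob} and in the proof of Theorem \ref{higher} are natural under embeddings of charts. Hence they glue. \qed

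\subsection{The Hypothesis on the Automorphism}\label{counter}
The invariant connection cannot simply be omitted, even for the Weyl product. Let $M=\{(x,\xi,p,q)\in\R^4\mid x>0\}$ with $[x,\xi]=[p,q]=\hbar$. The Hamiltonian flow of $xpq$ is complete, so solving the Heisenberg equation order by order defines an automorphism
$$g^{-1}=\exp\big(\hbar^{-1}[xpq,\cdot\,]\big).$$
It satisfies $g^{-1}\xi=\xi+pq$ and $g^{-1}q=e^xq$. The underlying diffeomorphism has fixed set $F=\{p=q=0\}$, with normal eigenvalues $e^{\pm x}\neq1$.

A twisted trace $\tau$ vanishes on elements which are zero near $F$. This follows order by order from the identity $\tau(a\star f-g^{-1}(f)\star a)=0$. Let $a\in A_c$ be independent of $p,q$ near $F$. Moving $\xi$ around the trace in $a\star\xi$, and $q$ in $p\star a\star q$, gives
\begin{align*}
\hbar\,\tau(\partial_xa)&=\tau((pq)\star a),\\
\tau\big((pq+\tfrac\hbar2)\star a\big)&=\tau\big(e^x\star(pq-\tfrac\hbar2)\star a\big).
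\end{align*}
Replace $a$ by $(e^x-1)^{-1}\star a$ in the second equation and compare with the first. The result is
$$\tau(\partial_xa)=\tfrac12\,\tau\big(\coth(x/2)\star a\big).$$
The Poisson trace $\int_Fa\,dx\,d\xi$ does not satisfy this equation modulo $\hbar$. So it is not the leading term of any twisted trace, and Theorem \ref{T3}(b) fails for this automorphism.

\begin{thebibliography}{BGNT2}

\bibitem[Aa]{Aa} J. Aastrup, \emph{Deformation quantization of endomorphism bundles}, arXiv:math/0212172.

\bibitem[BGNT1]{BGNT1} P. Bressler, A. Gorokhovsky, R. Nest, B. Tsygan, \emph{Deformations of Azumaya algebras}, arXiv:math/0609575.

\bibitem[BGNT2]{BGNT2} P. Bressler, A. Gorokhovsky, R. Nest, B. Tsygan, \emph{Algebraic index theorem for symplectic deformations of gerbes}, Contemp. Math. 546 (2011).

\bibitem[BDW]{BDW} H. Bursztyn, V. Dolgushev, S. Waldmann, \emph{Morita equivalence and characteristic classes of star products}, J. Reine Angew. Math. 662 (2012).

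\bibitem[CFT]{CFT} A. Cattaneo, G. Felder, L. Tomassini, \emph{From local to global deformation quantization of Poisson manifolds}, Duke Math. J. 115 (2002).

\bibitem[CFW]{CFW} A. Cattaneo, G. Felder, T. Willwacher, \emph{The character map in deformation quantization}, Adv. Math. 228 (2011), arXiv:0906.3122.

\bibitem[D1]{D1} V. Dolgushev, \emph{Covariant and equivariant formality theorems}, Adv. Math. 191 (2005).

\bibitem[D2]{D2} V. Dolgushev, \emph{A formality theorem for Hochschild chains}, Adv. Math. 200 (2006), arXiv:math/0402248.

\bibitem[DR]{DR} V. Dolgushev, V. Rubtsov, \emph{An algebraic index theorem for Poisson manifolds}, J. Reine Angew. Math. 633 (2009), arXiv:0711.0184.

\bibitem[Fe1]{Fe1} B. Fedosov, \emph{Deformation quantization and index theory}, Akademie Verlag, Berlin, 1996.

\bibitem[Fe2]{Fe2} B. Fedosov, \emph{On $G$-trace and $G$-index in deformation quantization}, Lett. Math. Phys. 52 (2000).

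\bibitem[FST]{FST} B. Fedosov, B.-W. Schulze, N. Tarkhanov, \emph{On the index theorem for symplectic orbifolds}, Ann. Inst. Fourier 54 (2004).

\bibitem[GKN]{GKN} A. Gorokhovsky, N. de Kleijn, R. Nest, \emph{Equivariant algebraic index theorem}, arXiv:1701.04041.

\bibitem[K]{K} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).

\bibitem[LY]{LY} S. Li, P. Yang, \emph{Topological quantum mechanics on orbifolds and orbifold index}, arXiv:2403.07590.

\bibitem[NT]{NT} R. Nest, B. Tsygan, \emph{Algebraic index theorem}, Comm. Math. Phys. 172 (1995).

\bibitem[NPPT]{NPPT} N. Neumaier, M. Pflaum, H. Posthuma, X. Tang, \emph{Homology of formal deformations of proper \'etale Lie groupoids}, J. Reine Angew. Math. 593 (2006), arXiv:math/0412462.

\bibitem[PPT1]{PPT1} M. Pflaum, H. Posthuma, X. Tang, \emph{An algebraic index theorem for orbifolds}, Adv. Math. 210 (2007), arXiv:math/0507546.

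\bibitem[PPT2]{PPT2} M. Pflaum, H. Posthuma, X. Tang, \emph{Cyclic cocycles on deformation quantizations and higher index theorems}, Adv. Math. 223 (2010), arXiv:0805.1411.

\bibitem[Sh]{Sh} B. Shoikhet, \emph{A proof of the Tsygan formality conjecture for chains}, Adv. Math. 179 (2003).

\bibitem[TT]{TT} D. Tamarkin, B. Tsygan, \emph{Cyclic formality and index theorems}, Lett. Math. Phys. 56 (2001).

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{The Kontsevich weight of a wheel with spokes pointing outward}, Algebr. Represent. Theory 12 (2009).

\bibitem[W]{W} T. Willwacher, \emph{Formality of cyclic chains}, Int. Math. Res. Not. (2011), arXiv:0804.3887.

\end{thebibliography}

\end{document}
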